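\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Linf}{\mathrm{L}^{\infty}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ini}{\mathrm{i}}
\newcommand{\fin}{\mathrm{f}}
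\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Data}{\C^{m,\alpha}_{\sigma,\Gamma_0}(\Om;\R^2)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Controllability of ideal magnetohydrodynamic duct flows]
{A short proof of global exact controllability for ideal
magnetohydrodynamic flows in a planar duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rissel and Wang on the global exact
boundary controllability of the Els\"asser system in a rectangle, and of its
counterpart for ideal incompressible magnetohydrodynamics with a harmonic
corrector in the induction equation. The linearized problem is controlled by
adding a forward and a backward solution, whose data are found from a Neumann
series. One application of Kakutani's theorem then gives the nonlinear result.
Neither the vorticity nor the controllability of the Euler equations is used.
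The corrector is explicit, and it vanishes whenever the initial and final
magnetic fluxes agree, even if they are not zero.
\end{abstract}

\maketitle

\section*{Introduction}

Rissel and Wang \cite{RW} showed that an ideal conducting fluid in a planar duct
can be steered between any two H\"older regular states, in any time, by acting
on the two ends of the duct, provided that a harmonic gradient is admitted in
the induction equation. The purpose of this article is to prove their result
with little more work than a local existence theorem requires.

Fix $L,W,\mu>0$. Let $\Omega:=(0,L)\times(0,W)$, with boundary $\Gamma$ and
outward unit normal $\bn$, and let $\Gamma_0:=\{0,L\}\times(0,W)$ be the
controlled part of $\Gamma$. The velocity $\bu$, the magnetic field $\bH$, the
total pressure $p$ and the corrector $q$ are required to satisfy
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu-\mu(\bH\cdot\nabla)\bH+\nabla p=\mathbf 0
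 &\text{in }\Omega\times(0,T),\\
\partial_t\bH+(\bu\cdot\nabla)\bH-(\bH\cdot\nabla)\bu+\nabla q=\mathbf 0
 &\text{in }\Omega\times(0,T),\\
\dv\bu=\dv\bH=0&\text{in }\Omega\times(0,T),\\
\bu\cdot\bn=\bH\cdot\bn=0&\text{on }(\Gamma\setminus\Gamma_0)\times(0,T),\\
(\bu,\bH)(0)=(\bu_0,\bH_0),\quad(\bu,\bH)(T)=(\bu_T,\bH_T)&\text{in }\Omega.
\end{cases}
\end{equation}
Ideal magnetohydrodynamics is the case $q\equiv0$. Nothing is prescribed on
$\Gamma_0$: as in \cite{RW}, the controls are read off from the traces of a
solution. The substitution
\begin{equation}\label{change}
\bz^\pm=\bu\pm\sqrt\mu\,\bH,\qquad p^\pm=p\pm\sqrt\mu\,q
\end{equation}
makes \eqref{MHD} equivalent to the Els\"asser system
\begin{equation}\label{Els}
\begin{cases}
\partial_t\bz^\pm+(\bz^\mp\cdot\nabla)\bz^\pm+\nabla p^\pm=\mathbf 0,
 \quad\dv\bz^\pm=0&\text{in }\Omega\times(0,T),\\
\bz^\pm\cdot\bn=0&\text{on }(\Gamma\setminus\Gamma_0)\times(0,T),\\
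\bz^\pm(0)=\bz_0^\pm,\quad\bz^\pm(T)=\bz_T^\pm&\text{in }\Omega.
\end{cases}
\end{equation}
In \cite{RW}, the corrector is at each time a solution of
\begin{equation}\label{qq}
\begin{cases}
\Delta q=0&\text{in }\Omega,\\
\partial_{\bn}q=-n_1\big(\partial_tH_1+\bu\cdot\nabla H_1-\bH\cdot\nabla u_1\big)
 &\text{on }\Gamma_0,\\
\partial_{\bn}q=0&\text{on }\Gamma\setminus\Gamma_0.
\end{cases}
\end{equation}
The corrector constructed here solves \eqref{qq} as well, and it is a multiple
of $x_1$.

\section{Main results and plan of the proof}

Throughout, an integer $m\geq2$ and $\alpha\in(0,1)$ are fixed. The norm of the
H\"older space $\C^{k,\alpha}$ is $\|\cdot\|_{k,\alpha}$, and
$\|\cdot\|:=\|\cdot\|_{m,\alpha}$. Membership in $\Linf([0,T];\C^{k,\alpha})$
means that this norm is bounded in time. We write
$\nabla^\perp:=(\partial_2,-\partial_1)$ and
\[
\Data:=\{\bz\in\C^{m,\alpha}(\Om;\R^2)\mid
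\dv\bz=0,\ \bz\cdot\bn=0\text{ on }\Gamma\setminus\Gamma_0\}.
\]
For a divergence-free field tangent to the horizontal walls, the normalized flux
\[
\mean{\bz}:=\frac1W\int_0^Wz_1(x_1,y)\,dy
\]
does not depend on $x_1$.

\begin{thrm}\label{thm:Els}
For every $T>0$ and all $\bz_0^\pm,\bz_T^\pm\in\Data$, the problem \eqref{Els}
has a solution with
\begin{equation}\label{reg}
\begin{gathered}
\bz^\pm\in\C^0([0,T];\C^m(\Om;\R^2))\cap\Linf([0,T];\C^{m,\alpha}(\Om;\R^2)),\\
p^\pm\in\Linf([0,T];\C^{m+1,\alpha}(\Om)).
\end{gathered}
\end{equation}
\end{thrm}

\begin{thrm}\label{thm:MHD}
For every $T>0$ and all $\bu_0,\bH_0,\bu_T,\bH_T\in\Data$, the problem
\eqref{MHD} has a solution with $\bu,\bH$ and $p$ in the classes \eqref{reg} and
\[
q(\bx,t)=-\beta'(t)\,x_1,\qquad\beta\in\C^\infty([0,T]).
\]
The corrector satisfies \eqref{qq} for each $t\in[0,T]$. If
$\mean{\bH_0}=\mean{\bH_T}$, then $q\equiv0$.
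\end{thrm}

\begin{rmrk}
Since $\C^m(\Om)\subseteq\C^{1,\alpha}(\Om)$, these statements contain
Theorems~1.1 and~1.2 of \cite{RW}, where $m\geq3$. The solutions are continuous
and piecewise $\C^1$. They satisfy the equations pointwise except at finitely
many times, and hence in the sense of distributions.
\end{rmrk}

\begin{rmrk}
As observed in \cite{KNV}, equality of the fluxes is necessary for $q\equiv0$.
Indeed, in that case $\partial_tH_1=\partial_2(u_1H_2-u_2H_1)$, so $\mean{\bH}$
is conserved. Sufficiency is proved in \cite{KNV} when both fluxes are zero, and
the case of equal nonzero fluxes is posed there as an open question, in Sobolev
spaces; compare also \cite{Rissel}. Theorem~\ref{thm:MHD} answers this question
in H\"older spaces.
\end{rmrk}

\subsection{Earlier work and outline of the argument}

The controllability of perfect fluids was established by Coron \cite{Coron96}
and Glass \cite{Glass} with the return method \cite{Coron92}. Rissel and Wang
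\cite{RW} apply this method to the curl of \eqref{Els}. To handle the source
terms in the vorticity equations, they use a weight in time and extensions of
the initial vorticities that depend on the iterate, and they prove a contraction
estimate in a weaker norm.

The closest earlier work, and the simplest argument known to us, is that of
Kukavica, Novack and Vicol \cite{KNV}, who obtain a corrector linear in $x_1$
for Sobolev data. They prove local existence near uniform shears in a periodic
channel through the vorticity formulation. They then remove the magnetic flux,
truncate the magnetic field and expel its support, and finally invoke the
controllability of the Euler equations. More general domains are treated by
Rissel \cite{Rissel} and by Kukavica and O\.za\'nski \cite{KO}, for magnetic
fields that admit suitable extensions.

All these proofs pass through a state without magnetic field. We connect the two
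given states directly, in three steps.
\begin{itemize}
\item In a periodic channel, the linearized Els\"asser equation is a transport
equation perturbed by a bounded pressure operator. Over a short time, its
solution operator is therefore close in norm to pure transport, however fast a
uniform background flow may be.
\item Let the background flow move the fluid by half a period. A forward
solution starting near $\Omega$ is then small on $\Omega$ at time $T$, and a
backward solution ending near $\Omega$ is small on $\Omega$ at time $0$. A
Neumann series adjusts their data so that their sum takes prescribed values on
$\Omega$ at both times.
\item Kakutani's theorem gives a solution of the nonlinear problem, without any
estimate for differences.
\end{itemize}

The fast uniform flow is the return trajectory of \cite{RW}. The periodic
channel, the extension by stream functions, the uniform shear in the magnetic
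field and the equality of the two periodic pressures come from \cite{KNV}.
Treating the pressure as a bounded operator along trajectories is classical for
the Euler equations \cite{BB,Chemin}. The second step adapts Russell's
superposition argument for wave equations \cite{Russell73,Russell74}, with
transport taking the place of decay, and Kakutani's theorem is a familiar tool
in control theory \cite{FPZ}. Our contribution is the observation that Russell's
argument applies here and replaces all of the control constructions described
above. Apart from elementary facts, we rely only on Schauder's estimate for the
Laplacian and on the fixed point theorem stated in Section~\ref{sec:fixed}.

Section~\ref{sec:prep} fixes the setting. Section~\ref{sec:main} reduces both
theorems to a short-time statement, which is proved in Section~\ref{sec:short}.

\section{Preparations}\label{sec:prep}

Let $\ell:=L+4$, and regard $\Om$ as a part of the periodic channel $\Ch$:
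\[
\Om\subseteq K:=[-1,L+1]\times[0,W]\subseteq\Ch:=(\R/2\ell\mathbb Z)\times[0,W].
\]
The sets $K$ and $K+\ell\be_1$ are at distance $2$ in $\Ch$. Fix a smooth
function $\chi=\chi(x_1)$ on $\Ch$ that equals $1$ for $x_1\in[0,L]$ and is
supported in $\{-1<x_1<L+1\}$. Constants denoted by $C$ depend only on
$L,W,m,\alpha$ and $\chi$. We work in the Banach space
\[
V:=\{\bz\in\C^{m,\alpha}(\Ch;\R^2)\mid
\dv\bz=0,\ z_2=0\text{ on }\partial\Ch,\ \mean{\bz}=0\}.
\]
Its elements are the fields $\nabla^\perp\psi$ with $\psi\in\C^{m+1,\alpha}(\Ch)$
vanishing on $\partial\Ch$, where $\psi(\bx)=\int_0^{x_2}z_1(x_1,y)\,dy$. The
formula
\[
P\bz:=\chi\bz-\chi'\Big(\int_0^{x_2}z_1(x_1,y)\,dy\Big)\be_2
\]
defines a bounded operator on $\C^{m,\alpha}(\Ch;\R^2)$. It preserves $V$, on
which it acts by $\nabla^\perp\psi\mapsto\nabla^\perp(\chi\psi)$. Moreover,
\begin{equation}\label{P}
P\bz=\bz\text{ in }\Om,\qquad\operatorname{supp}(P\bz)\subseteq K,\qquad
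P\bz=\mathbf 0\text{ if }\bz=\mathbf 0\text{ in }K.
\end{equation}

\begin{lmm}\label{lem:ext}
For each $\bz\in\Data$ there is $\bZ\in V$ with $\bz=\mean{\bz}\be_1+\bZ$ in
$\Om$.
\end{lmm}

\begin{proof}
The function $\psi:=\int_0^{x_2}(z_1(x_1,y)-\mean{\bz})\,dy$ vanishes on both
horizontal walls, and $\nabla^\perp\psi=\bz-\mean{\bz}\be_1$. In particular,
$\psi\in\C^{m+1,\alpha}(\Om)$. For $-1\leq x_1<0$ put
\[
\psi(x_1,x_2):=\sum_{k=1}^{m+2}c_k\,\psi(-Lx_1/k,x_2),\qquad
\sum_{k=1}^{m+2}c_k(-L/k)^j=1\quad(0\leq j\leq m+1),
\]
and reflect in the same way across $x_1=L$. The extension belongs to
$\C^{m+1,\alpha}(K)$ and still vanishes on the horizontal walls. Take
$\bZ:=\nabla^\perp(\chi\psi)$.
\end{proof}

For $\bv,\bz\in\C^{1,\alpha}(\Ch;\R^2)$, let $\pi=\pi(\bv,\bz)$ be the solution
with zero mean of
\begin{equation}\label{pi}
-\Delta\pi=f:=\sum_{i,j=1}^2\partial_iv_j\,\partial_jz_i-c\quad\text{in }\Ch,
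\qquad\partial_2\pi=0\quad\text{on }\partial\Ch,
\end{equation}
where the constant $c$ is chosen so that $f$ has zero mean. The map $\pi$ is
bilinear and \emph{symmetric}, and
\begin{equation}\label{Schauder}
\|\pi(\bv,\bz)\|_{k+1,\alpha}\leq C\|\bv\|_{k,\alpha}\|\bz\|_{k,\alpha}
\qquad(1\leq k\leq m).
\end{equation}
Indeed, even reflection in $x_2$ turns \eqref{pi} into Poisson's equation on a
torus. There, solutions with zero mean obey Schauder's estimate
$\|\pi\|_{2,\alpha}\leq C\|f\|_{0,\alpha}$; see \cite[Chapter~4]{GT}. Apply it
to $\partial_1^j\pi$ for $j\leq k-1$, and recover the remaining derivatives in
$\Ch$ from $\partial_2^2\pi=-f-\partial_1^2\pi$.

Given $T>0$, let $\X$ be the Banach space of continuous fields
$\bz\colon\Ch\times[0,T]\to\R^2$ with
$\|\bz\|_\X:=\sup_t\|\bz(t)\|<\infty$. Interpolation between $\C^0$ and
$\C^{m,\alpha}$ shows that $\X\subseteq\C^0([0,T];\C^m)$. By a \emph{drift of
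size $R$} we mean a field
\[
\bw=\gamma(t)\be_1+\bv,\qquad\gamma\in\C^0([0,T]),\quad\bv\in\X,\quad
\bv(t)\in V\text{ for all }t,\quad\|\bv\|_\X\leq R.
\]
No bound is imposed on $\gamma$. Let $\Phi_{t,s}(\bx)$ be the position at time
$t$ of the trajectory of $\bw$ that passes through $\bx$ at time $s$. As $\bw$
is tangent to $\partial\Ch$, the maps $\Phi_{t,s}$ are diffeomorphisms of $\Ch$
that preserve each wall.

\begin{lmm}\label{lem:flow}
If $\bw$ is a drift of size $R$ and $TR\leq1$, then
$\|f\circ\Phi_{t,s}\|\leq C\|f\|$ for all $f\in\C^{m,\alpha}(\Ch)$ and
$s,t\in[0,T]$.
\end{lmm}

\begin{proof}
The matrix $J:=\nabla\Phi_{t,s}$ solves
$\partial_tJ=(\nabla\bv(t)\circ\Phi_{t,s})J$ with $J=I$ at $t=s$, and $\gamma$
does not appear in this equation. By Gr\"onwall's inequality $|J|\leq C$, so
composition with $\Phi_{t,s}$ is uniformly bounded on $\C^{0,\alpha}$. Suppose
that it is uniformly bounded on $\C^{k,\alpha}$ for some $k<m$. Then
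$\|\nabla\bv(t)\circ\Phi_{t,s}\|_{k,\alpha}\leq CR$. Since $\C^{k,\alpha}$ is an
algebra, the Picard series for $J$ gives $\|J\|_{k,\alpha}\leq Ce^{CTR}\leq C$.
The chain rule $\nabla(f\circ\Phi_{t,s})=(\nabla f\circ\Phi_{t,s})J$ now yields
the bound on $\C^{k+1,\alpha}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Fix $\lambda\in\C^\infty(\R;[0,1])$ with $\lambda=0$ on $(-\infty,0]$ and
$\lambda=1$ on $[1,\infty)$. Both theorems follow from the next statement, whose
proof is given in Section~\ref{sec:short}.

\begin{prpstn}\label{prop}
Let $\bz_\ini^\pm,\bz_\fin^\pm\in\Data$. For every sufficiently small $T>0$, the
problem \eqref{Els} with initial states $\bz_\ini^\pm$ and final states
$\bz_\fin^\pm$ has a solution satisfying \eqref{reg}, with
$\bz^\pm\in\C^1(\Om\times[0,T];\R^2)$ and
\begin{equation}\label{pdiff}
p^+-p^-=-x_1\,\frac{d}{dt}\Big[\big(1-\lambda(t/T)\big)
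\mean{\bz_\ini^+-\bz_\ini^-}+\lambda(t/T)\mean{\bz_\fin^+-\bz_\fin^-}\Big].
\end{equation}
\end{prpstn}

\begin{proof}[Proof of Theorems~\ref{thm:Els} and~\ref{thm:MHD}]
Divide $[0,T]$ into $n$ equal intervals. If $n$ is large,
Proposition~\ref{prop} steers $\bz_0^\pm$ to $\bz_T^\pm$ on the first interval,
and $\bz_T^\pm$ to itself on each of the others. Concatenating these solutions
proves Theorem~\ref{thm:Els}.

For Theorem~\ref{thm:MHD}, define the data of \eqref{Els} by \eqref{change},
take the solution just constructed, and recover $(\bu,\bH,p,q)$ from
\eqref{change}. By \eqref{pdiff}, we have $q=-\beta'(t)x_1$ on all of $[0,T]$,
where
\[
\beta(t):=\big(1-\lambda(nt/T)\big)\mean{\bH_0}+\lambda(nt/T)\mean{\bH_T}.
\]
This function is smooth, and it is constant when the two fluxes agree. The field
$\partial_t\bH=(\bH\cdot\nabla)\bu-(\bu\cdot\nabla)\bH-\nabla q$ is continuous
on $\Om\times[0,T]$, so the induction equation holds at every point of this set.
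Its first component gives the second line of \eqref{qq}. The other two lines are
clear from the form of $q$.
\end{proof}

\section{Proof of the short-time controllability result}\label{sec:short}

\subsection{The linearized equation}

For a drift $\bw=\gamma\be_1+\bv$, consider
\begin{equation}\label{lin}
\partial_t\bz+(\bw\cdot\nabla)\bz+\nabla\pi(\bv,\bz)=\mathbf 0
\qquad\text{in }\Ch\times[0,T].
\end{equation}
A \emph{solution} of \eqref{lin} is a $\C^1$ field $\bz\in\X$ that satisfies the
equation and has $\bz(t)\in V$ for all $t$.

\begin{lmm}\label{lem:Cauchy}
There is $\varepsilon_0\in(0,1)$ with the following property. If $\bw$ is a
drift of size $R$ and $TR\leq\varepsilon_0$, then for $s\in[0,T]$ and $\ba\in V$
the equation \eqref{lin} has a solution $\bz(t)=U(t,s)\ba$ with $\bz(s)=\ba$. It
depends linearly on $\ba$, and
\begin{equation}\label{U}
\|U(t,s)\ba\|\leq C\|\ba\|,\qquad
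\|U(t,s)\ba-\ba\circ\Phi_{s,t}\|\leq CTR\,\|\ba\|.
\end{equation}
\end{lmm}

\begin{proof}
Consider the equation
\[
\bz(t)=\ba\circ\Phi_{s,t}
-\int_s^t\big[\nabla\pi(\bv(r),\bz(r))\big]\circ\Phi_{r,t}\,dr.
\]
By \eqref{Schauder} and Lemma~\ref{lem:flow}, the integral defines a linear
operator on $\X$ of norm at most $CTR$. Choose $\varepsilon_0$ so that this is
at most $1/2$. Then there is a unique $\bz\in\X$ satisfying the equation. It is
linear in $\ba$ and obeys \eqref{U}. The formula shows that $\bz$ is $\C^1$, and
differentiation along trajectories gives \eqref{lin}. Since $m\geq2$, it follows
from \eqref{lin} that $\partial_t\bz\in\C^0([0,T];\C^1)$.

It remains to check that $\bz(t)\in V$. On the walls $\partial_2\pi=0$, so $z_2$
is transported along them and remains zero. Next, taking the divergence of
\eqref{lin} and using \eqref{pi} gives
\[
(\partial_t+\bw\cdot\nabla)\dv\bz=-c(t).
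\]
Hence $\dv\bz(t)=-\int_s^tc(r)\,dr$ is constant in space. Its integral over
$\Ch$ is zero, so it vanishes. Finally,
\[
\frac{d}{dt}\int_\Ch z_1\,d\bx=-\int_\Ch\dv(z_1\bw+\pi\be_1)\,d\bx=0,
\]
and therefore $\mean{\bz(t)}=\mean{\ba}=0$.
\end{proof}

\subsection{Superposition of a forward and a backward solution}

\begin{lmm}\label{lem:control}
There are $\varepsilon\in(0,\varepsilon_0]$ and $C_*\geq1$ with the following
property. Let $\bw=\gamma\be_1+\bv$ be a drift of size $R$ such that
\begin{equation}\label{hyp}
TR\leq\varepsilon,\qquad\Big|\int_0^T\gamma(t)\,dt-\ell\Big|\leq1.
\end{equation}
Then for all $\bZ_\ini,\bZ_\fin\in V$, the equation \eqref{lin} has a solution
with
\[
\bz(0)=\bZ_\ini\ \text{ and }\ \bz(T)=\bZ_\fin\ \text{ in }\Om,\qquad
\|\bz\|_\X\leq C_*\max\{\|\bZ_\ini\|,\|\bZ_\fin\|\}.
\]
\end{lmm}

\begin{proof}
Between the times $0$ and $T$, the horizontal displacement of any trajectory
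differs from $\ell$ by at most $1+TR<2$. Hence $\Phi_{T,0}(K)\cap K=\emptyset$,
and so $\Phi_{0,T}(K)\cap K=\emptyset$ as well. For $\ba\in V$, the field
$(P\ba)\circ\Phi_{0,T}$ thus vanishes in $K$, and $P$ annihilates it by
\eqref{P}. Now \eqref{U} gives
\[
\|PU(T,0)P\ba\|=\big\|P\big[U(T,0)P\ba-(P\ba)\circ\Phi_{0,T}\big]\big\|
\leq CTR\,\|\ba\|.
\]
The same bound holds for $PU(0,T)P$. Choose $\varepsilon$ so that both operators
have norm at most $1/2$ on $V$. By a Neumann series, the system
\[
\ba+PU(0,T)P\bb=\bZ_\ini,\qquad\bb+PU(T,0)P\ba=\bZ_\fin
\]
has a solution $(\ba,\bb)\in V^2$ with
$\|\ba\|,\|\bb\|\leq2\max\{\|\bZ_\ini\|,\|\bZ_\fin\|\}$. Then
\[
\bz(t):=U(t,0)P\ba+U(t,T)P\bb
\]
solves \eqref{lin} and satisfies the asserted bound. In $\Om$, where $P$ acts as
the identity, $\bz(0)=\ba+PU(0,T)P\bb=\bZ_\ini$. Likewise $\bz(T)=\bZ_\fin$ in
$\Om$.
\end{proof}

\subsection{The fixed point: proof of Proposition~\ref{prop}}\label{sec:fixed}

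We use Kakutani's theorem in the form due to Fan \cite{Fan} and Glicksberg
\cite{Glicksberg}: \emph{let $\B$ be a nonempty compact convex subset of a
Banach space, and let $F$ assign to each point of $\B$ a nonempty convex subset
of $\B$. If the graph of $F$ is closed, then $v\in F(v)$ for some $v\in\B$.}

Let $\bZ_\ini^\pm,\bZ_\fin^\pm\in V$ be the fields that Lemma~\ref{lem:ext}
associates with $\bz_\ini^\pm,\bz_\fin^\pm$. Let $N>0$ bound their norms and the
four numbers $|\mean{\bz_\ini^\pm}|,|\mean{\bz_\fin^\pm}|$. Put $R:=C_*N$, fix
any $T\in(0,\varepsilon/R]$, and define
\[
\gamma^\pm(t):=\frac{\ell}{T}\lambda'(t/T)
+\big(1-\lambda(t/T)\big)\mean{\bz_\ini^\pm}+\lambda(t/T)\mean{\bz_\fin^\pm}.
\]
The first term has integral $\ell$ and $TN\leq1$, so \eqref{hyp} holds for both
$\gamma^+$ and $\gamma^-$. Suppose that $\bz$ solves \eqref{lin} for a drift
$\gamma^\pm\be_1+\bv$ of size $R$, and that $\|\bz\|_\X\leq R$. Then the
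equation and \eqref{Schauder} give
\[
|\partial_t\bz|\leq\Lambda:=CR\big(R+\max|\gamma^+|+\max|\gamma^-|\big).
\]

Let $\B$ be the set of pairs $(\bv^+,\bv^-)\in\X^2$ such that
\[
\bv^\pm(t)\in V,\qquad\|\bv^\pm(t)\|\leq R,\qquad
|\bv^\pm(\bx,t)-\bv^\pm(\bx,s)|\leq\Lambda|t-s|
\]
for all $\bx,s,t$. This set is nonempty and convex. By the Arzel\`a--Ascoli
theorem and interpolation, it is compact in $\C^0([0,T];\C^2(\Ch;\R^2))^2$. For
$(\bv^+,\bv^-)\in\B$, let $F(\bv^+,\bv^-)$ consist of all $(\by^+,\by^-)\in\B$
such that
\begin{equation}\label{F}
\begin{cases}
\displaystyle\by^\pm(t)=\by^\pm(0)-\int_0^t\Big[\big((\gamma^\mp\be_1+\bv^\mp)
\cdot\nabla\big)\by^\pm+\nabla\pi(\bv^\mp,\by^\pm)\Big]\,dr
&\text{in }\Ch\times[0,T],\\[2mm]
\by^\pm(0)=\bZ_\ini^\pm,\quad\by^\pm(T)=\bZ_\fin^\pm&\text{in }\Om.
\end{cases}
\end{equation}
The set $F(\bv^+,\bv^-)$ is nonempty by Lemma~\ref{lem:control} and the choice
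of $R$ and $\Lambda$. It is convex because \eqref{F} is affine in
$(\by^+,\by^-)$. The graph of $F$ is closed because, by \eqref{Schauder} with
$k=1$, every term in \eqref{F} converges uniformly when $\bv^\pm$ and $\by^\pm$
converge in $\C^0([0,T];\C^2)$. Hence there is a pair
$(\bv^+,\bv^-)\in F(\bv^+,\bv^-)$. The integrands in \eqref{F} are continuous,
so $\bv^+$ and $\bv^-$ are $\C^1$.

On $\Om\times[0,T]$, set
\[
\bz^\pm:=\gamma^\pm(t)\be_1+\bv^\pm,\qquad
p^\pm:=\pi(\bv^+,\bv^-)-(\gamma^\pm)'(t)\,x_1.
\]
Since $\pi$ is symmetric, \eqref{F} gives
$\partial_t\bz^\pm+(\bz^\mp\cdot\nabla)\bz^\pm+\nabla p^\pm=\mathbf 0$. The
fields $\bz^\pm$ are divergence free and tangent to the horizontal walls. They
take the required initial and final values because
$\gamma^\pm(0)=\mean{\bz_\ini^\pm}$ and $\gamma^\pm(T)=\mean{\bz_\fin^\pm}$. The
regularity \eqref{reg} follows from $\bv^\pm\in\X$ and \eqref{Schauder}.
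Finally, $p^+-p^-=-(\gamma^+-\gamma^-)'x_1$, which is \eqref{pdiff}.\qed

\end{document}
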